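\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[The inverse problem of $\sigma$-Galois theory]{The inverse problem of $\sigma$-Galois theory over the field $\C(z)$}
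\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all difference algebraic groups which occur as $\sigma$-Galois groups of linear differential equations over $\C(z)$, where $\sigma$ is the shift or a dilation of infinite order. The answer is expressed through the finitely supported points of the group, viewed as a space of sequences. The equations are obtained from the Riemann-Hilbert correspondence by distributing monodromy along the orbits of $\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

Which algebraic relations can hold among the solutions $y(z)$ of a linear differential equation over $\C(z)$ and their translates $y(z+1), y(z+2),\dots$? In the Galois theory of L.~Di Vizio, C.~Hardouin and M.~Wibmer \cite{DHW}, these relations are governed by the $\sigma$-Galois group of the equation. It is a $\sigma$-algebraic group, that is, a group of matrices defined by algebraic difference equations. The inverse problem asks for the list of groups which occur. The best result known to us is due to A.~Bachmayr and M.~Wibmer.

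\begin{theo}[\cite{BW}]\label{bw}
Let $\sigma(z)=z+1$. Every linear algebraic group over $\C$, regarded as a $\sigma$-algebraic group, is a $\sigma$-Galois group over $\C(z)$.
\end{theo}

This theorem, which is proved by patching, covers the groups whose defining equations do not involve $\sigma$. The same authors show that a $\sigma$-Galois group over $\C(z)$ must be $\sigma$-reduced and $\sigma$-connected, and that these conditions do not suffice. They leave the classification open. (The inverse problem for linear \emph{difference} equations, recently settled by R.~Feng \cite{Fe}, is a different question. The Galois groups there are algebraic groups.)

We give the classification in the following two cases. Up to a change of coordinate, they account for all $\C$-automorphisms of $\C(z)$ of infinite order.
\begin{itemize}
\item[(S)] $\sigma(z)=z+1$ and $\partial=d/dz$.
\item[(D)] $\sigma(z)=qz$ and $\partial=z\,d/dz$, where $q\in\C^*$ is not a root of unity.
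\end{itemize}

Replacing $\sigma^k(g)$ by an independent matrix $g_k$ turns a $\sigma$-algebraic group into a closed subgroup $G\subset\GL_n^{\N}$ which is mapped into itself by the shift $\varphi(g)_k=g_{k+1}$. The group is {\bf $\sigma$-reduced} if $\varphi(G)=G$. In that case we put
\[
\Gh=\{(g_k)_{k\in\Z}\mid (g_k,g_{k+1},\dots)\in G\text{ for all }k\}.
\]
Let $N$ be the Zariski closure of the group of those $g\in\Gh$ with $g_k=1$ for all but finitely many $k$, and let
\[
\Gb=\Gh/N .
\]
The shift induces an automorphism $\varphi$ of $\Gb$.

\begin{theo}\label{shift}
In case (S), a $\sigma$-algebraic group $G$ over $\C$ is a $\sigma$-Galois group over $\C(z)$ if and only if $G$ is $\sigma$-reduced, $\Gb$ is an algebraic torus, and $\varphi$ acts unipotently on the character lattice of $\Gb$.

It is the group of a regular singular equation if and only if it is $\sigma$-reduced and $\Gb=1$.
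\end{theo}

\begin{theo}\label{dilation}
In case (D), a $\sigma$-algebraic group $G$ over $\C$ is a $\sigma$-Galois group over $\C(z)$ if and only if $G$ is $\sigma$-reduced and $\Gb$ is elementary in the sense of Definition \ref{elem}.

It is the group of a regular singular equation if and only if it is $\sigma$-reduced, $\Gb$ has a dense cyclic subgroup, and $\varphi$ acts trivially on $\Gb$. If $q$ is transcendental, no other groups occur.
\end{theo}

Definition \ref{elem} is a group theoretic description of the Galois groups produced by the functions $\log z$, $z^c$ and $\exp(cz^a)$ with $c\in\C$, $a\in\Q$. Theorem \ref{bw} is a special case of Theorem \ref{shift}, since there $\Gh=H^{\Z}$ for an algebraic group $H$, and $\Gb=1$.

The method comes from T.~Dyckerhoff's solution of the inverse problem of differential Galois theory over $\mathbb{R}(z)$ \cite{Dy}, which refines that of C.~and M.~Tretkoff over $\C(z)$ \cite{TT}. Dyckerhoff views a real group as a complex group with a symmetry. He places singular points in orbits of complex conjugation, chooses the monodromy freely at one point of each orbit, and lets the symmetry dictate it at the other. The induced symmetry of the Galois group is then read off from the monodromy. We do the same with $\sigma$ in place of conjugation. The orbits are now infinite, while an equation has only finitely many singular points. So only finitely supported elements can serve as monodromy, and $\Gb$ has to be produced at the fixed points of $\sigma$.

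Section \ref{basic} recalls the $\sigma$-Galois theory. In Section \ref{support} we show that $\Gb$ has finite dimension and that $N$ is generated by finitely many orbits of $\varphi$. Finitely supported points are the homoclinic points of algebraic dynamics \cite{LS}, and we borrow a chain condition from that subject \cite{KS}. Elementary groups are introduced in Section \ref{elementary} and illustrated in Section \ref{examples}.

Section \ref{local} proves that our conditions are necessary. It relies on a theorem of R.~Sch\"afke and M.~Singer \cite{SS}, which was used to restrict Galois groups of difference equations in \cite{AS}. For the converse, we lift the elementary structure from $\Gb$ to $\Gh$ in Section \ref{lifting} and construct the equation in Section \ref{riemann}. Section \ref{final} completes the proofs and treats profinite and unipotent groups explicitly.

\section{Basic $\sigma$-Picard-Vessiot theory}\label{basic}

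Throughout, $F=\C(z)$ with $\sigma$ and $\partial$ as in (S) or (D). All proalgebraic groups are limits of sequences of linear algebraic groups over $\C$, and are identified with their groups of $\C$-points. Topological terms refer to the Zariski topology. The {\bf dimension} of such a group is the supremum of the dimensions of its algebraic quotients.

An inverse sequence of nonempty cosets of algebraic groups has nonempty limit, by the descending chain condition. The following facts therefore pass from algebraic groups to proalgebraic groups. Images of closed subgroups are closed, and so is the product of a closed subgroup with a closed normal subgroup. A {\bf protorus} $T$ is a limit of tori; it equals $\Hom(X(T),\C^*)$, where $X(T)$ is its character group. A protorus in a group is called {\bf maximal} if its image in every algebraic quotient is a maximal torus. Every protorus lies in a maximal one, the maximal ones are conjugate, and quotient maps preserve maximality.

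\begin{lem}\label{frattini}
Let $J$ be a closed normal subgroup of $D$ such that $D/J$ has only one maximal protorus. Then any two maximal protori of $D$ are conjugate under $J$.
\end{lem}
\begin{proof}
If $\cT$ is one of them, the other lies in $J\cT$ and is conjugate to $\cT$ within that group.
\end{proof}

The coordinate ring of a $\sigma$-algebraic group over $\C$ is a Hopf algebra with an endomorphism $\sigma$, generated by finitely many elements and their iterated images. Since $\sigma$ is $\C$-linear, this is the same as a pair $(G,\varphi)$, consisting of a proalgebraic group and an endomorphism, which embeds into $\GL_n^{\N}$ with its shift for some $n$ \cite{DHW,Wi}. The endomorphism $\sigma$ is injective if and only if $\varphi$ is surjective. An {\bf inner twist} of $\varphi$ is a map $g\mapsto h\varphi(g)h^{-1}$, where $h$ is an element of the group.

Let $A\in\Mat_n(F)$. A {\bf $\sigma$-Picard-Vessiot extension} for $A$ is a field $L\supset F$ with commuting extensions of $\partial$ and $\sigma$, such that
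\begin{enumerate}
\item $L$ is generated by the entries of $Y_k=\sigma^k(Y)$, $k\ge0$, for some $Y\in\GL_n(L)$ with $\partial Y=AY$,
\item the field of $\partial$-constants of $L$ is $\C$.
\end{enumerate}
Thus $L$ is the union of the ordinary Picard-Vessiot extensions $F(Y_0,\dots,Y_l)$. We use the standard Galois theory \cite{PS} for such unions by passing to the limit.

The coordinate ring of the $\sigma$-Galois group of $L/F$ is generated by the entries and inverse determinants of the matrices $Y_k^{-1}\otimes Y_k$ \cite{DHW}. In the above language, $G$ is therefore the group of differential automorphisms of $L/F$, embedded in $\GL_n^\N$ by $g(Y_k)=Y_kg_k$. The shift is characterized by
\begin{equation}\label{comm}
g\circ\sigma=\sigma\circ\varphi(g).
\end{equation}
We say that $(G,\varphi)$ {\bf occurs} if it is isomorphic to the group of some such extension.

The extension is not determined by the equation. The next lemma is the counterpart of twisting a real structure by a cocycle, as in \cite{Dy}.

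\begin{lem}\label{twist}
If $(G,\varphi)$ occurs, then so does $(G,\psi)$ for every inner twist $\psi$ of $\varphi$, and with the same equation.
\end{lem}
\begin{proof}
Let $\psi(g)=h\varphi(g)h^{-1}$, and replace $\sigma$ on $L$ by $\sigma'=\sigma\circ h^{-1}$. The matrices $\sigma'^k(Y)$ differ from the $Y_k$ by constant right factors, so they still generate $L$. By \eqref{comm} we have $g\circ\sigma'=\sigma'\circ\psi(g)$.
\end{proof}

\begin{lem}\label{twosided}
The group $G$ of a $\sigma$-Picard-Vessiot extension $L/F$ is $\sigma$-reduced. The field $\widehat L=\bigcup_{k\ge0}\sigma^{-k}(L)$ has differential Galois group $\Gh$ over $F$.
\end{lem}
\begin{proof}
As $\sigma$ is bijective on $F$, it identifies the Galois group of $\sigma(L)=F(Y_1,Y_2,\dots)$ with $G$. Restriction from $L$ to $\sigma(L)$ is surjective, and under this identification it is $\varphi$. In the same way, the inversive closure $\widehat L=F(Y_k\mid k\in\Z)$ has as its group the limit of $G\leftarrow G\leftarrow\cdots$ along $\varphi$. This limit is $\Gh$.
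\end{proof}

\section{Finitely supported points}\label{support}

A {\bf group shift} is a closed subgroup $\Gamma\subset\GL_n^\Z$ with $\varphi(\Gamma)=\Gamma$. For a finite interval $W\subset\Z$, we write $\Gamma_W$ for the projection to $\GL_n^W$. The {\bf support} of $g$ is the set of $k$ with $g_k\neq1$. It is finite if and only if every homomorphism from $\Gamma$ to an algebraic group kills $\varphi^k(g)$ for almost all $k$. So this property is independent of the embedding, and is preserved by morphisms of group shifts.

The following lemma is essentially known, see \cite{KS} for compact groups and \cite{Wi} for $\sigma$-algebraic groups. We include the short argument.

\begin{lem}\label{dcc}
Every decreasing sequence of group shifts is stationary. The quotient of a group shift $\Gamma$ by a closed normal subgroup $J$ with $\varphi(J)=J$ is isomorphic to a group shift.
\end{lem}
\begin{proof}
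Let $J_1\supset J_2\supset\cdots$ be group shifts. The algebraic groups
\[
C_{j,m}=\{g_m\mid g\in J_j,\ g_0=\dots=g_{m-1}=1\}
\]
decrease in $j$ and in $m$. Hence they are constant for $j\ge j_0$ and $m\ge m_0$, for suitable $j_0,m_0\ge1$. After increasing $j_0$, the groups $(J_j)_{[0,m_0-1]}$ also agree for $j\ge j_0$. The surjection $(J_j)_{[0,m]}\to(J_j)_{[0,m-1]}$ has kernel $C_{j,m}$. By induction on $m$, all projections of $J_j$ and $J_{j_0}$ agree, so $J_j=J_{j_0}$.

For the second claim, choose representations $\rho_j$ of $\Gamma$ whose kernels decrease to $J$. The group shifts $\bigcap_{k\in\Z}\ker(\rho_j\varphi^k)$ decrease to $J$, so one of them equals $J$. For this $j$, the map $g\mapsto(\rho_j\varphi^k(g))_k$ embeds $\Gamma/J$.
\end{proof}

Let $H_r\subset\Gamma$ be the group of elements supported in $[-r,r]$. It is a normal subgroup and a linear algebraic group. Let $N_r$ be the closed subgroup generated by all shifts of $H_r$, and let $N$ be the closure of $\bigcup_rH_r$.

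\begin{prop}\label{finite}
The quotient $\Gamma/N$ is a group shift of finite dimension, and $N=N_r$ for all large $r$.
\end{prop}
\begin{proof}
We first show that $\Gamma/N_r$ has finite dimension for some $r$. The Lie algebra of $\Gamma$ is the dual of $\mathfrak m=\bigcup_W(\Lie\Gamma_W)^*$. This is a module over the principal ideal domain $\C[\varphi^{\pm1}]$, generated by the $n^2$ matrix entries in position $0$. Write $\mathfrak m$ as the direct sum of its torsion submodule $\mathfrak t$, which has finite dimension over $\C$, and a free module with basis $f_1,\dots,f_d$.

Let $\xi_j\in\Lie\Gamma$ be the functional which kills $\mathfrak t$ and extracts the coefficient of $\varphi^0f_j$. On any element of $\mathfrak m$, only finitely many shifts of $\xi_j$ are nonzero. Hence $\xi_j\in\mathfrak{gl}_n^\Z$ has finite support. Since we are in characteristic zero, all $\xi_j$ lie in $\Lie H_r$ for some $r$. The common kernel of their shifts is $\mathfrak t$. It follows that $\dim\Gamma_W/(N_r)_W\le\dim\mathfrak t$ for every $W$.

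By Lemma \ref{dcc}, we may view $\Gamma'=\Gamma/N_r$ as a group shift. Put
\[
C=\{g_0\mid g\in\Gamma',\ g_k=1\text{ for }k<0\}.
\]
For all $m$ we have $\dim\Gamma'_{[-m,0]}\ge\dim\Gamma'_{[-m,-1]}+\dim C$. As $\Gamma'$ has finite dimension, $C$ is finite.

The image $H'$ of $\bigcup_sH_s$ in $\Gamma'$ consists of finitely supported elements. Consider the elements of $H'$ supported in $[0,\infty)$. They have only finitely many entries in position $0$, so we can choose $s\ge r$ such that each of these entries is attained by one such element coming from $H_s$. Given $g\in H'$, we may then cancel its leftmost nontrivial entry by a shift of an element coming from $H_s$. This creates no entries further to the left, and the result is again in $H'$. By iteration, $g$ agrees on any given $W$ with an element of the image of $N_s$. That image is closed, so it contains $H'$. Hence $N=N_s$. The remaining assertion follows from Lemma \ref{dcc}.
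\end{proof}

\section{Elementary groups}\label{elementary}

To treat both cases at once, we introduce a coordinate $w\in\C$ and the following notation.
\[
\begin{array}{lllll}
\text{(S)}\quad & z=w, & U=\C, & \lambda=1, & \cP=\C[w]/\C,\\[1mm]
\text{(D)} & z=e^w,\quad & U=\C^*,\quad & \lambda=\log q,\quad & \cP=\bigoplus_{a\in\Q\setminus\{0\}}\C\,e^{aw}.
\end{array}
\]
Here $\log q$ is a fixed logarithm, and classes in $\C[w]/\C$ are represented by polynomials vanishing at $0$. The $w$-plane is the universal cover of $U$. We have $\partial=d/dw$, and $\sigma$ is induced by $w\mapsto w+\lambda$. All orbits of $\sigma$ in $U$ are infinite.

\begin{defi}\label{elem}
A proalgebraic group $E$ with an automorphism $\varphi$ is {\bf elementary} if there are an inner twist $\psi$ of $\varphi$, an element $\gamma\in E$, a normal protorus $T\subset E$ and an injective homomorphism $\varepsilon:X(T)\to\cP$ with the following properties.
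\begin{itemize}
\item[(a)] $\psi(T)=T$ and $\psi(\gamma)=\gamma$. In case (S), $\gamma=1$.
\item[(b)] $T$ and $\gamma$ generate a dense subgroup of $E$.
\item[(c)] For $\chi\in X(T)$ we have $\varepsilon(\chi\circ\psi)(w)=\varepsilon(\chi)(w+\lambda)$ in $\cP$. In case (D) we also have $\varepsilon(\chi^\gamma)(w)=\varepsilon(\chi)(w+2\pi\ii)$, where $\chi^\gamma(t)=\chi(\gamma^{-1}t\gamma)$.
\end{itemize}
\end{defi}

The identity component of an elementary group is commutative. Indeed, it is generated by $T$ and the identity component of the closure of $\gamma^\Z$, and a connected group centralizes every normal protorus.

\begin{lem}\label{explicit}
Let $E$ be a group shift of finite dimension.
\begin{enumerate}
\item In case (S), $E$ is elementary if and only if it is an algebraic torus and $\varphi$ is unipotent on $X(E)$. It is elementary with $T=1$ if and only if $E=1$.
\item In case (D), $E$ is elementary with $T=1$ if and only if it has a dense cyclic subgroup and $\varphi$ is the identity. If $q$ is transcendental and $E$ is elementary, then $T=1$.
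\end{enumerate}
\end{lem}
\begin{proof}
(1) If $E$ is elementary, then $E=T$ and $\psi=\varphi$. As $E$ is a group shift, $X(E)$ is finitely generated over $\Z[\varphi^{\pm1}]$. It embeds in $\C[w]/\C$, where $\varphi-1$ is locally nilpotent. So it is a lattice with unipotent action.

Conversely, write $X(E)\otimes\Q=\bigoplus_j\Q[\varphi]/(\varphi-1)^{d_j}$. Send the generator of the $j$-th summand to $c_jw^{d_j}$, where the $c_j\in\C$ are linearly independent over $\Q$. This defines $\varepsilon$. The last assertion is clear.

(2) If $T=1$, then $E$ is commutative, so $\varphi=\psi$ fixes the dense subgroup $\gamma^\Z$. The converse is clear. In general $X(T)\otimes\Q$ has finite dimension, so $\psi$ is annihilated on it by a nonzero rational polynomial. If $e^{aw}$ appears in some $\varepsilon(\chi)$, then $e^{a\lambda}$ is a root of this polynomial, and $q$ is algebraic.
\end{proof}

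The definition is modelled on the following field of meromorphic functions of $w$. Let $F'=F$ in case (S) and $F'=F(w,e^{cw}\mid c\in\C)$ in case (D), and put
\[
\cE=F'(e^{p}\mid p\in\cP).
\]
The functions $e^p$ are linearly independent over $F'$. So every $\theta\in\Hom(\cP,\C^*)$ defines a differential automorphism $t_\theta$ of $\cE/F'$ with $t_\theta(e^p)=\theta(p)e^p$. Let $\tau$ be the identity in case (S), and the substitution $w\mapsto w+2\pi\ii$ in case (D). The common fixed field of $\tau$ and all $t_\theta$ is $F$.

There is a local version. For $b\in\mathbb P^1$, let $F_b$ be the field of meromorphic germs at $b$. For $b\notin U$, let $\cP_b\subset\cP$ be spanned by the monomials that are unbounded at $b$, so that $\cP=\bigoplus_{b\notin U}\cP_b$. The preceding statements hold with $F_b$ and $\cP_b$ in place of $F$ and $\cP$. All of this is the standard description of exponential tori and formal monodromy, combined with Schlesinger's density theorem (cf.\ \cite[\S3.2 and Theorem 5.8]{PS}).

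\section{Examples}\label{examples}

We compute $\Gb$ for some $\sigma$-reduced groups and apply the theorems of the introduction.

\subsection{$\sigma(g)\equiv g$ modulo a normal subgroup}
Let $J$ be a closed normal subgroup of a linear algebraic group $H$, and let $G$ be defined in $H$ by $\sigma(g)g^{-1}\in J$. Then $N=J^\Z$, and $\Gb=H/J$ with trivial action. In case (S), the group $G$ occurs if and only if $H/J$ is a torus. In case (D), an inner twist of the identity has finite order on $X(T)$, which forces $T=1$. So $G$ occurs if and only if $H/J$ has a dense cyclic subgroup.

\subsection{$\sigma(g)=g^2$ in $\Gm$}
Here $N=1$, and $\Gb$ has character group $\Z[1/2]$ with $\varphi=2$. The group does not occur in case (S). In case (D) it occurs if and only if $q^a=2$ for some integer $a$, and then it is the group of $\exp(z^a)$. Note that the finitely supported \emph{one-sided} sequences are dense in $G$. Thus the passage to $\Gh$ cannot be omitted.

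\subsection{Recurrences for the determinant}
Let $d=\det g$ for $g\in\GL_n$, and consider the two groups defined by
\[
\sigma^2(d)\,d=\sigma(d)^2\qquad\text{and}\qquad\sigma^2(d)=\sigma(d)\,d .
\]
For both, $N=\SL_n^\Z$ and $\Gb=\Gm^2$. The characteristic polynomials of $\varphi$ are $(x-1)^2$ and $x^2-x-1$. In case (S) the first group occurs and the second does not. The second occurs in case (D) for $q=(1+\sqrt5)/2$, where $\varepsilon$ can be chosen with image $\Z[q]\,z$.

\section{Local Galois groups and the quotient $\Gb$}\label{local}

We need the following part of a theorem of Sch\"afke and Singer.

\begin{theo}[\cite{SS}]\label{ss}
In case (S) or (D), let $A\in\Mat_d(F)$ and $B\in\GL_d(F)$ satisfy $\partial B=\sigma(A)B-BA$. Then the equation $\partial y=Ay$ is equivalent over $F$ to an equation with constant coefficients.
\end{theo}

In particular, the differential Galois group of such an equation is commutative.

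\begin{prop}\label{necessary}
Let $G$ be the $\sigma$-Galois group of an extension $L/F$ for the matrix $A$. Then $\Gb$ is elementary. If the equation is regular singular, one can take $T=1$.
\end{prop}
\begin{proof}
Let $L_0\subset\widehat L$ be the fixed field of $N$. It is stable under $\sigma^{\pm1}$ and has Galois group $\Gb$ over $F$.

\emph{Step 1: $L_0$ consists of meromorphic functions of $w$.} Let $c\in U$. Embed $\widehat L$ into a Picard-Vessiot extension of $F_c$ for the family $\sigma^k(A)$, $k\in\Z$. The orbit of $c$ is infinite, so almost all $\sigma^k(A)$ are holomorphic at $c$, and the corresponding $Y_k$ have entries in $F_c$. The local Galois group at $c$ therefore acts on $\widehat L$ by finitely supported elements. It fixes $L_0$, and so $L_0$ is mapped into $F_c$.

Thus an equation over $F$ with a fundamental matrix in $L_0$ has a meromorphic fundamental matrix at every point of $U$. Its solutions continue to meromorphic functions on the $w$-plane. We regard $L_0$ as a differential field of such functions.

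\emph{Step 2: the Lie algebra $\mathfrak e$ of $\Gb$ is nilpotent.} By Proposition \ref{finite}, $d=\dim\mathfrak e$ is finite. The adjoint representation corresponds to an equation $\partial Z=A'Z$ over $F$ with a fundamental matrix $Z\in\GL_d(L_0)$ such that $g(Z)=Z\Ad(g)$ for $g\in\Gb$ \cite[Theorem 2.33]{PS}. Let $D$ be the automorphism of $\mathfrak e$ induced by $\varphi$. By \eqref{comm},
\[
g(\sigma Z)=\sigma(Z)\Ad(\varphi(g))=\sigma(Z)\,D\Ad(g)D^{-1}.
\]
Hence $B=\sigma(Z)DZ^{-1}$ is invariant and lies in $\GL_d(F)$. Differentiation gives $\partial B=\sigma(A')B-BA'$. By Theorem \ref{ss}, the group $\Ad(\Gb)$ is commutative. So $[[\mathfrak e,\mathfrak e],\mathfrak e]=0$.

\emph{Step 3: $L_0\subset\cE$.} Let $M\subset L_0$ be the Picard-Vessiot extension of a single equation. By Step 2, the identity component of its Galois group is a product $T_1\times V$ of a torus and a unipotent group. The fixed field $F_1$ of $T_1\times V$ is finite over $F$ and unramified over $U$. So $F_1=F$ in case (S), and $F_1=\C(e^{w/m})$ for some $m$ in case (D).

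The field $M^V$ is generated over $F_1$ by elements $y$ with $\partial y/y\in F_1$. Since $y$ is meromorphic on the $w$-plane, $\partial y/y$ has only simple poles there, with integer residues. Therefore $y=fe^{cw}e^p$ with $f\in F_1$, $c\in\C$ and $p\in\cP$, and $y\in\cE$.

The subfield of $M^{T_1}$ belonging to $V/[V,V]$ is generated by elements $y$ with $\partial y\in F_1$. Here $\partial y$ has no residues in the $w$-plane, so $y\in F_1+\C w$. Thus $\dim V/[V,V]\le1$. This forces $V$ to be commutative, so $M^{T_1}\subset F_1(w)$. As $M$ is the compositum of $M^V$ and $M^{T_1}$, we get $M\subset\cE$.

\emph{Step 4: conclusion.} The automorphisms $\tau$ and $t_\theta$ preserve $L_0$. Let $\gamma\in\Gb$ be the restriction of $\tau$, and let $T\subset\Gb$ be the image of $\Hom(\cP,\C^*)$. This is a protorus, with an inclusion $\varepsilon:X(T)\to\cP$. The common fixed field of $T$ and $\gamma$ is $F$, so they generate a dense subgroup. Since $\gamma$ normalizes $T$, the subgroup $T$ is normal.

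Let $\sigma_0$ be the substitution $w\mapsto w+\lambda$ on $\cE$. If $Z$ is a fundamental matrix in $L_0$ of an equation over $F$, then $\sigma_0^{\pm1}(Z)$ and $\sigma^{\pm1}(Z)$ solve the same equation. So $\sigma_0$ preserves $L_0$, and there it equals $\sigma\circ h^{-1}$ for some $h\in\Gb$. Thus $\psi(g)=\sigma_0^{-1}g\sigma_0$ is an inner twist of $\varphi$. Properties (a) and (c) follow by evaluating $\sigma_0^{-1}t_\theta\sigma_0$ and $\tau^{-1}t_\theta\tau$ on $e^p$, and from $\sigma_0\tau=\tau\sigma_0$.

If $A$ is regular singular, then so is every equation over $F$ with a fundamental matrix in $L_0$. By Step 1 its monodromy group is generated by $\gamma$. By Schlesinger's theorem $\gamma^\Z$ is then dense in $\Gb$, and we may replace $T$ by $1$.
\end{proof}

\section{Lifting the elementary structure}\label{lifting}

Let $G$ be $\sigma$-reduced, and fix $r$ with $N=N_r$ in $\Gh$. Conjugation preserves supports. So an inner twist $\psi$ of $\varphi$ on $\Gh$ moves supports one step to the left, just as $\varphi$ does. We begin with an analogue of Lang's theorem.

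\begin{lem}\label{lang}
Let $\cT$ be a $\psi$-stable maximal protorus of $\Gh$ with normalizer $\cN$. For every $u\in\cN\cap N$ there is $v\in\cN\cap N$ with $\psi(v)\,u\,v^{-1}=1$.
\end{lem}
\begin{proof}
If the support of $u$ is bounded on the right, take
\[
v=\lim_{k\to\infty}\psi^k(u)\cdots\psi(u)\,u.
\]
If it is bounded on the left, take $v=\lim_{k\to\infty}\psi^{-k}(u^{-1})\cdots\psi^{-1}(u^{-1})$. In both products each coordinate is eventually constant, and the limit lies in the closed group $\cN\cap N$.

In general, let $N_+$ and $N_-$ consist of the elements of $N$ supported in $[-r,\infty)$ and in $(-\infty,r]$, respectively. These are closed normal subgroups of $\Gh$, and every shift of $H_r$ lies in one of them. So $N=N_+N_-$. Write $u=u_+u_-$ accordingly.

We claim that $u_\pm$ can be chosen in $\cN$. Both $\cT$ and
\[
\cT'=u_-\cT u_-^{-1}=u_+^{-1}\cT u_+
\]
are maximal protori of $D=N_+\cT\cap N_-\cT$. The group $D/(N_+\cap N_-)$ embeds in the product of the protori $N_\pm\cT/N_\pm$, so it is commutative. By Lemma \ref{frattini}, $\cT'=b\cT b^{-1}$ for some $b\in N_+\cap N_-$. Replacing $(u_+,u_-)$ by $(u_+b,b^{-1}u_-)$ proves the claim.

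Now choose $v_1$ with $\psi(v_1)u_+v_1^{-1}=1$. Then $\psi(v_1)uv_1^{-1}=v_1u_-v_1^{-1}$ lies in $\cN\cap N_-$, and the first case provides a solution $v_2$ for it. The element $v=v_2v_1$ has the required property.
\end{proof}

\begin{lem}\label{free}
With $\cT$ as above, the $\Q[\psi^{\pm1}]$-module $X(\cT\cap N)\otimes\Q$ is free of finite rank.
\end{lem}
\begin{proof}
The module is generated by the characters which factor through position $0$, so it is finitely generated. We show that it is torsion free. Suppose that $\chi\in X(\cT\cap N)$ is killed by a nonzero integer polynomial in $\psi$. Let $W$ be an interval through which $\chi$ factors. Only finitely many shifts of $H_r$ are nontrivial on $W$, so $N_W=(H_s)_W$ for some $s$.

As $H_s$ is normal in $\Gh$, the identity component $T_s$ of $\cT\cap H_s$ is a maximal torus of $H_s$. Its image is a maximal torus of $N_W$, and hence is the identity component of $(\cT\cap N)_W$. The restrictions of $\chi\circ\psi^k$ to $T_s$ form a finitely supported sequence in the lattice $X(T_s)$. This sequence satisfies a nontrivial linear recurrence, so it vanishes. Thus $\chi$ is trivial on $T_s$ and has finite order.
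\end{proof}

\begin{prop}\label{lift}
Suppose that $\Gb$ is elementary. Then there are an inner twist $\psi$ of $\varphi$ on $\Gh$, a $\psi$-stable protorus $\cT\subset\Gh$, an element $\tilde\gamma\in\Gh$ normalizing $\cT$, and a homomorphism $\tilde\varepsilon:X(\cT)\to\cP$ such that
\begin{enumerate}
\item $\psi(\tilde\gamma)=\tilde\gamma$, and $\tilde\gamma=1$ in case (S),
\item $\tilde\varepsilon$ satisfies the identities (c) of Definition \ref{elem} for $\psi$ and $\tilde\gamma$,
\item $N$, $\tilde\gamma$ and $S=\{\theta\circ\tilde\varepsilon\mid\theta\in\Hom(\cP,\C^*)\}\subset\cT$ generate a dense subgroup of $\Gh$.
\end{enumerate}
If $T=1$, then $\tilde\varepsilon=0$.
\end{prop}
\begin{proof}
Let $\cT$ be a maximal protorus of $\Gh$, with normalizer $\cN$. The identity component of $\Gb$ is commutative, so $\Gb$ has a unique maximal protorus $T'$. It contains $T$ and is the image of $\cT$. By Lemma \ref{frattini}, the given inner twist on $\Gb$ lifts to an inner twist $\psi$ on $\Gh$ which preserves $\cT$. For the same reason, $\gamma$ lifts to some $\gamma_1\in\cN$.

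In case (S) put $\tilde\gamma=1$. In case (D), apply Lemma \ref{lang} to $u=\psi(\gamma_1)\gamma_1^{-1}\in\cN\cap N$. Then $\tilde\gamma=v\gamma_1\in\cN$ lifts $\gamma$ and is fixed by $\psi$.

We now change the embedding of $\Gh$ into $\GL_n^\Z$. With $\pi_0$ the projection to position $0$, we use the coordinates
\begin{equation}\label{coordinates}
\pi_k=\pi_0\circ\psi^k,\qquad k\in\Z.
\end{equation}
Each $\pi_k$ is conjugate to the old $k$-th coordinate. So supports are unchanged, and $\psi$ becomes the shift. All coordinates of $\tilde\gamma$ are equal to one matrix $\gamma_0$, which normalizes the torus $T_0=\pi_k(\cT)$, the same for all $k$. A power of $\gamma_0$ centralizes $T_0$. Hence $\tilde\gamma$ acts on $X(\cT)$ with finite order.

By Lemma \ref{free}, the exact sequence
\[
0\to X(T')\otimes\Q\to X(\cT)\otimes\Q\to X(\cT\cap N)\otimes\Q\to0
\]
splits over $\Q[\psi^{\pm1}]$. Averaging over the powers of $\tilde\gamma$, we obtain a projection onto $X(T')\otimes\Q$ which commutes with both $\psi$ and $\tilde\gamma$. Define $\tilde\varepsilon$ by composing this projection with restriction to $T$ and with $\varepsilon$. This is possible because $\cP$ is a $\Q$-vector space, and it gives (2).

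Since $\varepsilon$ is injective and $\C^*$ is divisible, $S$ maps onto $T$. So (3) follows from property (b) of Definition \ref{elem}.
\end{proof}

\section{Construction with Riemann-Hilbert}\label{riemann}

We keep the data of Proposition \ref{lift} and the coordinates \eqref{coordinates}. The group $G$ is the quotient of $\Gh$ by the elements supported in the negative integers, and $\psi$ induces an inner twist of $\varphi$ on it.

\begin{prop}\label{construct}
The pair $(G,\psi)$ is the $\sigma$-Galois group of an equation of size $n$ over $F$, with regular singularities in $U$. If $\tilde\varepsilon=0$, the equation is regular singular everywhere.
\end{prop}
\begin{proof}
\emph{The data.} Choose $g^{(1)},\dots,g^{(s)}$ generating a dense subgroup of the linear algebraic group $H_r$ (\cite{TT}, \cite[Lemma 5.13]{PS}). Since $N=N_r$, the elements $\psi^m(g^{(j)})$ with $m\in\Z$ generate a dense subgroup of $N$.

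Choose segments $I_1,\dots,I_s$ in the $w$-plane such that the translates $I_j+m\lambda$, $m\in\Z$, map to pairwise disjoint arcs in $U$. In case (S) take $I_j=j\ii+[0,\frac12]$. In case (D) with $|q|=1$ take $I_j=j+[0,\frac12]$. If $|q|\ne1$, take disjoint segments inside a fundamental parallelogram of $\Z\lambda+2\pi\ii\Z$. The two ends of each segment will carry mutually inverse monodromy matrices, a device familiar from Harbater-Mumford covers. Let $\Omega$ be the preimage in the $w$-plane of the complement of the arcs with $|m|\le r$. It is open and connected.

We may assume that $T_0$ is diagonal, with diagonal characters $\chi_1,\dots,\chi_n$. Let $P(w)$ be the diagonal matrix with entries $\tilde\varepsilon(\chi_\nu\circ\pi_0)$. It takes values in $\Lie T_0$. By Proposition \ref{lift}(2),
\begin{equation}\label{P}
P(w+k\lambda)\ \text{ has the entries }\ \tilde\varepsilon(\chi_\nu\circ\pi_k)\ \text{ up to constants},
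\end{equation}
and in case (D) we have $P(w+2\pi\ii)=\gamma_0^{-1}P(w)\gamma_0$. Choose $\Lambda$ with $e^{2\pi\ii\Lambda}=\gamma_0$, taking $\Lambda=0$ in case (S).

\emph{The equation.} We claim that there is a holomorphic map $Y:\Omega\to\GL_n$ with the following properties.
\begin{itemize}
\item[(i)] In case (D), $Y(w+2\pi\ii)=Y(w)\gamma_0$.
\item[(ii)] Continuation across $I_j+m\lambda$ carries $Y$ to $Y\pi_m(g^{(j)})$, and $Y$ is regular singular at the two ends. The direction of crossing is the same for all $m$.
\item[(iii)] The matrix $Ye^{-P}e^{-\Lambda w}$ is meromorphic at each point $b\in\mathbb P^1\setminus U$.
\end{itemize}
Note that $\pi_m(g^{(j)})=1$ for $|m|>r$, so that (ii) involves only finitely many jumps.

The gluing rules in (i) and (ii) define a local system on $U$ minus finitely many endpoints, with a distinguished basis over $\Omega$. Extend the associated holomorphic vector bundle across the endpoints so that the connection has logarithmic poles. Near $b\notin U$, the distinguished basis multiplied by $e^{-P}e^{-\Lambda w}$ is single valued, by (i) and the transformation rule for $P$. Use this frame to extend the bundle across $b$. The resulting bundle on $\mathbb P^1$ is algebraic, hence algebraically trivial on $U$. In such a trivialization the distinguished basis is a matrix $Y$ as claimed.

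The matrix $A=(\partial Y)Y^{-1}$ is single valued. It is meromorphic at the endpoints by (ii), and at each $b\notin U$ by (iii). So $A\in\Mat_n(F)$. It is regular singular in $U$, and also at the points $b$ if $P=0$.

\emph{The extension.} Put $Y_k(w)=Y(w+k\lambda)$. Each $Y_k$ is holomorphic on some half plane $\operatorname{Re}w<c_k$. The germs of meromorphic functions on such half planes form a field with constants $\C$, on which $\sigma$ acts by $w\mapsto w+\lambda$. Its subfield $L=F(Y_0,Y_1,\dots)$ is a $\sigma$-Picard-Vessiot extension for $A$.

\emph{The Galois group.} Fix $l\ge0$, and consider $L_l=F(Y_0,\dots,Y_l)$. The matrices $Y_0,\dots,Y_l$ are holomorphic on the connected complement of the preimage of finitely many arcs. We use these branches to view all local Galois groups as subgroups of the Galois group of $L_l/F$, which lies in $\GL_n^{[0,l]}$.

The jump of $Y_k$ across $I_j+m\lambda$ is the jump of $Y$ across $I_j+(m+k)\lambda$. It equals
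\[
\pi_{m+k}(g^{(j)})=\pi_k\bigl(\psi^m(g^{(j)})\bigr).
\]
In case (D), the substitution $w\mapsto w+2\pi\ii$ multiplies $Y_k$ by $\gamma_0=\pi_k(\tilde\gamma)$. So the monodromy group is generated by the projections of $\tilde\gamma$ and of the elements $\psi^m(g^{(j)})$. At each endpoint, the local monodromy is dense in the local Galois group.

Now let $b\notin U$, and let $P_b$ be the component of $P$ in $\cP_b$. The matrix $e^{\Lambda w}e^{P-P_b}e^{-\Lambda w}$ is single valued and of moderate growth near $b$, hence meromorphic. By (iii),
\[
Y_k=B_k\,e^{\Lambda w}e^{P_b(w+k\lambda)}\qquad\text{with }B_k\in\GL_n(F_b).
\]
By Section \ref{elementary}, the local Galois group at $b$ is the closure of the group generated by $\tau$ and the $t_\theta$ with $\theta\in\Hom(\cP_b,\C^*)$. Extend such a $\theta$ trivially to the other summand of $\cP$, if there is one. Then \eqref{P} shows that $t_\theta(Y_k)=Y_k\,\pi_k(\theta\circ\tilde\varepsilon)$. As $b$ varies, these elements generate the projection of $S$.

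An element of $L_l$ which is fixed by the monodromy group and by all these local Galois groups is a single valued meromorphic function on $\mathbb P^1$, so it lies in $F$. (This is a simple case of Ramis's density theorem.) By the Galois correspondence, the Galois group of $L_l/F$ is the closure of the group generated by the projections of $\tilde\gamma$, of the $\psi^m(g^{(j)})$ and of $S$. By Proposition \ref{lift}(3), this is $\Gh_{[0,l]}$.

Letting $l\to\infty$, we find that the $\sigma$-Galois group of $L/F$ is the projection of $\Gh$ to $\GL_n^\N$ in the coordinates \eqref{coordinates}, equipped with the shift. This is $(G,\psi)$.
\end{proof}

\section{The inverse problem over $\C(z)$}\label{final}

\begin{theo}\label{main}
In case (S) or (D), a $\sigma$-algebraic group $G$ over $\C$ is a $\sigma$-Galois group over $\C(z)$ if and only if it is $\sigma$-reduced and $\Gb$ is elementary. The equation can be chosen regular singular if and only if, in addition, one can take $T=1$.
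\end{theo}
\begin{proof}
The conditions are necessary by Lemma \ref{twosided} and Proposition \ref{necessary}. If they hold, Propositions \ref{lift} and \ref{construct} realize $(G,\psi)$ for some inner twist $\psi$ of $\varphi$, by a regular singular equation if $T=1$. Since $\varphi$ is in turn an inner twist of $\psi$, Lemma \ref{twist} realizes $(G,\varphi)$ with the same equation.
\end{proof}

By Proposition \ref{finite}, Lemma \ref{explicit} applies to $E=\Gb$. Theorems \ref{shift} and \ref{dilation} follow.

For several classes of groups the criterion can be stated without reference to $\Gh$. In the next corollary, quotients are taken in the category of $\sigma$-algebraic groups, and dimension refers to the underlying proalgebraic group.

\begin{cor}
Let $G$ be $\sigma$-reduced.
\begin{enumerate}
\item If $G$ has no nontrivial quotient of finite dimension, then $G$ is the group of a regular singular equation, in both cases (S) and (D).
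\item In case (S), suppose that $G$ is profinite. Then $G$ occurs if and only if it is $\sigma$-connected, that is, has no nontrivial finite quotient on which $\varphi$ is bijective.
\item In case (S), suppose that $G$ is prounipotent. Then $G$ occurs if and only if the $\C[\sigma]$-module $\Hom(G,\Ga)$ of homomorphisms of proalgebraic groups is torsion free.
\end{enumerate}
\end{cor}
\begin{proof}
The coordinate ring of $\Gh$ is $\bigcup_k\sigma^{-k}\C[G]$. If $\Gb\neq1$, then $\C[\Gb]\cap\C[G]$ is therefore a nontrivial $\sigma$-stable Hopf subalgebra. It defines a quotient of $G$ of finite dimension. This proves (1).

In (2) and (3), Theorem \ref{shift} says that $G$ occurs if and only if $\Gb=1$. Let $V\subset\C[\Gh]$ be a subspace of finite dimension with $\sigma(V)=V$. Then $V=\sigma^k(V)\subset\C[G]$ for large $k$. Moreover, if $g$ has finite support, then $(\sigma^kf)(g)=f(1)$ for all $f\in V$ and large $k$. Hence $f(g)=f(1)$ for all $f\in V$. So the obstructions named in (2) and (3) give nonconstant functions on $\Gh$ which are constant on $N$. These functions come from homomorphisms, which thus factor through $\Gb$, and $\Gb\ne1$.

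Conversely, suppose that $\Gb\neq1$. In (2), a theorem of Kitchens \cite{Ki} states that a group shift with finite coordinate groups is topologically conjugate to the product of a full shift and a permutation of a finite set. So $N$ is open and $\Gb$ is finite, and we take $V=\C[\Gb]$. In (3), $\Gb$ is a nontrivial unipotent group of finite dimension, and we take $V=\Hom(\Gb,\Ga)$. In both cases $V\subset\C[G]$ gives the stated obstruction.
\end{proof}

Part (2) shows that, for profinite groups, the two necessary conditions found in \cite{BW} are also sufficient.

\begin{thebibliography}{DHW}

\bibitem[AS]{AS} C.~E. Arreche and M.~F. Singer, \emph{Galois groups for integrable and projectively integrable linear difference equations}, J. Algebra \textbf{480} (2017), 423--449.

\bibitem[BW]{BW} A.~Bachmayr and M.~Wibmer, \emph{Algebraic groups as difference Galois groups of linear differential equations}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1912.01284.

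\bibitem[DHW]{DHW} L.~Di Vizio, C.~Hardouin and M.~Wibmer, \emph{Difference Galois theory of linear differential equations}, Adv. Math. \textbf{260} (2014), 1--58.

\bibitem[Dy]{Dy} T.~Dyckerhoff, \emph{The inverse problem of differential Galois theory over the field $\mathbb{R}(z)$}, arXiv preprint, 2008.

\bibitem[Fe]{Fe} R.~Feng, \emph{Inverse problem in difference Galois theory}, arXiv:2611.11397.

\bibitem[Ki]{Ki} B.~Kitchens, \emph{Expansive dynamics on zero-dimensional groups}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 249--261.

\bibitem[KS]{KS} B.~Kitchens and K.~Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 691--735.

\bibitem[LS]{LS} D.~Lind and K.~Schmidt, \emph{Homoclinic points of algebraic $\Z^d$-actions}, J. Amer. Math. Soc. \textbf{12} (1999), 953--980.

\bibitem[PS]{PS} M.~van der Put and M.~F. Singer, \emph{Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

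\bibitem[SS]{SS} R.~Sch\"afke and M.~F. Singer, \emph{Consistent systems of linear differential and difference equations}, J. Eur. Math. Soc. \textbf{21} (2019), 2751--2792.

\bibitem[TT]{TT} C.~Tretkoff and M.~Tretkoff, \emph{Solution of the inverse problem of differential Galois theory in the classical case}, Amer. J. Math. \textbf{101} (1979), 1327--1332.

\bibitem[Wi]{Wi} M.~Wibmer, \emph{Finiteness properties of affine difference algebraic groups}, Int. Math. Res. Not. IMRN (2022), 506--555.

\end{thebibliography}

\end{document}
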